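\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\G}{\mathscr G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Rk}{\operatorname{Rk}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\ann}{\operatorname{ann}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

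\title{L\"uck's amenability conjecture for cyclic modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenability, Dimension flatness, Free ideals}
\subjclass[2020]{43A07, 16S34, 18G15, 46L10}

\begin{document}

\begin{abstract}
We prove that a countable group is amenable if and only if dimension flatness holds for the cyclic modules with two integral relations. For non-amenable groups with torsion FC-centre we compute exactly how badly dimension flatness can fail on modules with a given number of relations, and we show that cyclic modules already account for this failure. In particular, the group ring of such a group contains the conjectured free ideal of rank two up to an error of arbitrarily small dimension.
\end{abstract}

\maketitle

\section{Introduction}

L\"uck's algebraic treatment of $L^2$-invariants rests on a dimension function defined for all modules over the von Neumann algebra $L\Gamma$ of a group $\Gamma$. In \cite[Theorem 5.1]{Lu98} he showed that if $\Gamma$ is amenable, then $\CC\Gamma\subseteq L\Gamma$ is \emph{dimension flat}, meaning that
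\[
\dim_{L\Gamma}\Tor_p^{\CC\Gamma}(L\Gamma,M)=0\qquad\text{for all modules $M$ and all $p\geq1$},
\]
and he conjectured the converse \cite[Conjecture 6.48]{Lu02}. Kyed and Petersen \cite{KP} proved a measured version: $\Gamma$ is amenable if and only if the groupoid rings of all its free ergodic probability measure preserving actions are dimension flat. Their proof applies the theorem of Gaboriau and Lyons \cite{GL} to a Bernoulli action. The conjecture itself was settled by Kropholler and Lorensen \cite[Corollary A]{KL}, using Bartholdi's discovery \cite{Ba19} that for non-amenable $\Gamma$ there is an embedding $(\CC\Gamma)^{n+1}\to(\CC\Gamma)^n$. The resulting module has $n$ generators and $n+1$ relations, and the construction makes $n$ large and dependent on $\Gamma$. It is expected that one may always take $n=1$.

\begin{conj*}[{\cite[Conjecture 0.1]{KL}; compare \cite[Conjecture 4.1]{Ba10}, where it is credited to folklore and to Guba}]
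If $\Gamma$ is non-amenable, then $\ZZ\Gamma$ contains a free left ideal of rank two.
\end{conj*}

This is known when $\Gamma$ contains $\FF_2$, for certain groups studied by Ivanov (see the discussion in \cite{KL}), and, by Kielak's appendix to \cite{Ba19}, when the group ring has no zero divisors. It would imply that dimension flatness fails on a cyclic module with two relations, with a $\Tor_1$ of dimension at least one. We study these consequences without any assumption on zero divisors, and first obtain the following.

\begin{thm*}[See Theorem \ref{two} \& Corollary \ref{two-group}]
A countable group $\Gamma$ is amenable if and only if
\[
\dim_{L\Gamma}\Tor_1^{\CC\Gamma}\bigl(L\Gamma,\ \CC\Gamma/(\CC\Gamma a+\CC\Gamma b)\bigr)=0\qquad\text{for all }a,b\in\ZZ\Gamma .
\]
More generally, dimension flatness of any weakly dense unital $*$-subalgebra of a finite von Neumann algebra can be tested on cyclic modules with two relations.
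\end{thm*}

One relation does not suffice, as the case $\Gamma=\FF_2$ shows. Our main result determines the size of the failure for every number of relations. Recall that the FC-centre of $\Gamma$ is the union of its finite conjugacy classes. It is torsion for all icc groups and all torsion groups. Let $\rho(\Gamma)\in[0,1]$ be the infimum of the von Neumann ranks of the elements of $\CC\Gamma$ with full central support in $L\Gamma$. For an icc group these are just the non-zero elements.

\begin{thm*}[See Theorem \ref{value} \& Corollary \ref{icc}]
Let $\Gamma$ be non-amenable with torsion FC-centre and let $k\geq1$. Then
\[
\sup_M\ \dim_{L\Gamma}\Tor_1^{\CC\Gamma}(L\Gamma,M)=k-\rho(\Gamma),
\]
whether $M$ runs through all finitely presented modules with $k$ relations or only through the cyclic ones. If $\Gamma$ is icc, then some cyclic module with $k$ relations from $\ZZ\Gamma$ has a $\Tor_1$ of dimension at least $k-1$.
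\end{thm*}

The bound $k-1$ is optimal for free groups. The case $k=1$ shows that a non-amenable icc group is detected by a single convolution operator exactly when its group ring has an $\ell^2$-zero divisor. Towards the conjecture above we prove the following.

\begin{thm*}[See Theorems \ref{almost-free}, \ref{gap} \& \ref{actions}]
Let $\Gamma$ be non-amenable.
\begin{itemize}
\item[(i)] If the FC-centre is torsion, then for all $k$ and $\eps>0$ there are $k$ elements of $\CC\Gamma$ whose linear relations over $\CC\Gamma$ span a module of dimension less than $\eps$. If $\Gamma$ is icc, they can be found in $\ZZ\Gamma$.
\item[(ii)] If the ranks of the non-zero elements of $\ZZ\Gamma$ are bounded away from zero, then the conjecture holds for $\Gamma$.
\item[(iii)] The groupoid ring of every free probability measure preserving action of $\Gamma$ contains a free left ideal of rank two.
\end{itemize}
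\end{thm*}

We do not settle the conjecture in general; Remark \ref{open} says what is left. Non-amenability enters our results on group rings only through Bartholdi's embedding. The new step is to pass from its $n$ equations to a single one. We impose the equations one at a time, find a step at which the dimension of the solution module drops by at least $k$, and choose $k$ vectors in general position at that step. This takes the place of the elimination over a skew field in Kielak's argument.

Section \ref{sec:rel} introduces relation modules and proves the general position lemma. Section \ref{sec:two} contains the reduction to two relations, Section \ref{sec:value} the computation of the supremum, and Section \ref{sec:free} the cases in which we obtain honest free ideals.

\vspace{0.3cm}
\paragraph{\emph{Notation.}}
Groups are countable, subrings are unital and modules are left modules. Elements of $R^m$ are rows, so a matrix $A\in M_{k\times m}(R)$ acts as $R^k\to R^m$, $x\mapsto xA$. The letter $N$ stands for a finite von Neumann algebra with a faithful normal tracial state $\tau$ and centre-valued trace $T$. Both traces are extended to square matrices by summing over the diagonal.

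\section{Relation modules}\label{sec:rel}

\subsection{Centre-valued dimension}
For a set $Y\subseteq N^m$, let $s(Y)\in M_m(N)$ be the smallest projection $p$ with $yp=y$ for all $y\in Y$, and put
\[
\Dim Y=T(s(Y)),\qquad \dim Y=\tau(s(Y)).
\]
By continuity and cofinality of L\"uck's dimension \cite[Theorem 6.7]{Lu02}, $\dim Y$ is the dimension of the module $NY$. For $X\in M_{k\times m}(N)$ we write $s(X)$ for the projection attached to the set of rows of $X$, and $l(X)=s(X^*)\in M_k(N)$ for the range projection. These two projections are equivalent, and we put
\[
\Rk X=T(s(X))=T(l(X)),\qquad \rk X=\tau(\Rk X).
\]
Thus $\Rk(PXQ)\leq\Rk X\leq\min(k,m)$. If $Y\subseteq N^k$ satisfies $YX=0$, then $s(Y)$ and $l(X)$ are orthogonal, so
\begin{equation}\label{orth}
\Dim Y+\Rk X\leq k .
\end{equation}

\begin{defi}
Let $R\subseteq N$ be a subring and $A\in M_{k\times m}(R)$. The \emph{relation module} and the \emph{defect} of $A$ are
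\[
\Rel A=\{x\in R^k\mid xA=0\},\qquad \Def A=k-\Rk A-\Dim\Rel A .
\]
\end{defi}

By \eqref{orth}, the defect is a positive element of the centre of $N$.

\begin{lem}\label{tor}
We have $\dim_N\Tor_1^R(N,R^m/R^kA)=\tau(\Def A)$.
\end{lem}

\begin{proof}
Extend $R^k\to R^m$ to a free resolution of $R^m/R^kA$ and tensor with $N$. The first homology is $N^k(1-l(A))/N\Rel A$, and the formula follows from additivity of the dimension.
\end{proof}

When $A$ has entries in $\ZZ\Gamma$, or in $K\Gamma$ for a subfield $K\subseteq\CC$, its relation module over $\CC\Gamma$ is the linear span of its relation module over the smaller ring. Hence $\Dim\Rel A$ and $\Def A$ do not depend on which of these rings is used.

\subsection{General position}
Call a subring $R\subseteq N$ \emph{dense} if its complex linear span is a weakly dense $*$-subalgebra. The rings $\ZZ\Gamma$ and $K\Gamma$ are dense in $L\Gamma$. The next lemma will allow us to keep coefficients integral.

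\begin{lem}\label{pencil}
Let $A,B\in M_{k\times m}(N)$ and $\delta>0$. Then $\rk(A+tB)>\rk A-\delta$ for all but finitely many $t\in\CC$.
\end{lem}

\begin{proof}
Choose a spectral projection $e$ of $A^*A$ on which $A^*A$ is invertible and such that $\tau(e)>\rk A-\delta/2$. There is then a matrix $C$ over $N$ with $eCAe=e$. With $S=eCBe$ we get $eC(A+tB)e=e+tS$, and therefore
\[
\rk(A+tB)\geq\tau(e)-\tau(p_t),
\]
where $p_t\leq e$ is the projection onto the kernel of $e+tS$ in the range of $e$. Note that $p_0=0$.

Let $F\subseteq\CC\setminus\{0\}$ be finite and let $t'\notin F$ be non-zero. The operator $\prod_{t\in F}(e+tS)$ vanishes on the range of $\bigvee_{t\in F}p_t$ and is a non-zero scalar on the range of $p_{t'}$. These two projections therefore have meet zero, so the trace of their join is the sum of their traces. By induction $\sum_t\tau(p_t)\leq\tau(e)$, and only finitely many $t$ satisfy $\tau(p_t)\geq\delta/2$.
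\end{proof}

\begin{lem}[General position]\label{general}
Let $R\subseteq N$ be dense, $X\in M_{r\times m}(N)$, $k\geq1$ and $\eps>0$. Then there is $U\in M_{k\times r}(R)$ with
\[
\rk(UX)>\tau\bigl(\min(k,\Rk X)\bigr)-\eps .
\]
\end{lem}

\begin{proof}
By the comparison theorem there is a partial isometry $V\in M_{k\times r}(N)$ with $V^*V\leq l(X)$ and $T(V^*V)=\min(k,\Rk X)$. Then $l(VX)=VV^*$, so $\Rk(VX)=\min(k,\Rk X)$. The formula
\[
\rk W=\sup_{\delta>0}\ \tau\bigl(W^*W(\delta+W^*W)^{-1}\bigr)
\]
shows that $\rk$ is lower semicontinuous for the $2$-norm on bounded sets. Kaplansky's density theorem now gives a matrix $U_0=\sum_{j=1}^d t_jE_j$, with $t_j\in\CC$ and $E_j\in M_{k\times r}(R)$, such that $\rk(U_0X)>\rk(VX)-\eps/2$. By Lemma \ref{pencil} we may replace the $t_j$ by rational numbers one at a time, lowering the rank by less than $\eps/2d$ at each step. Clearing denominators gives $U$.
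\end{proof}

\section{Dimension flatness and pairs of relations}\label{sec:two}

The following proposition turns a drop in dimension into an almost free family of elements of $R$. It is the main tool of the paper.

\begin{prop}\label{drop}
Let $R\subseteq N$ be dense, let $Y\subseteq R^m$ be a submodule and let $b\in M_{m\times1}(R)$. Put
\[
Y'=\{y\in Y\mid yb=0\},\qquad \Delta=\Dim Y-\Dim Y'.
\]
For every $k\geq1$ and $\eps>0$ there are a column $a\in M_{k\times1}(R)$ with entries in the left ideal $Yb$ and a positive central element $\eta\in N$ with $\tau(\eta)<\eps$ such that
\[
\Dim\Rel a\leq k-\min(k,\Delta)+\eta .
\]
\end{prop}

\begin{proof}
Put $q=1-s(Y')$. Since $s(Y')\leq s(Y)$, we have $s(Yq)=s(Y)-s(Y')$, and so $\Dim(Yq)=\Delta$. By normality of $\tau$ there is a matrix $X$, whose finitely many rows belong to $Y$, with $\tau(\Delta-\Rk(Xq))<\eps/2$. Lemma \ref{general}, applied to $Xq$, gives a matrix $U$ over $R$ with $k$ rows such that
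\[
\rk(UXq)>\tau(\min(k,\Delta))-\eps .
\]
The element $\eta=\min(k,\Delta)-\Rk(UXq)$ is positive and has trace less than $\eps$.

Let $a=UXb$. The rows of $UX$ lie in $Y$, so the entries of $a$ lie in $Yb$. If $x\in\Rel a$, then $xUX\in Y'$, and hence $xUXq=0$. Now \eqref{orth} gives $\Dim\Rel a\leq k-\Rk(UXq)$, as required.
\end{proof}

\begin{thm}\label{two}
Let $R\subseteq N$ be dense and suppose that
\[
\dim_N\Tor_1^R\bigl(N,R/(Ra_1+Ra_2)\bigr)=0\qquad\text{for all }a_1,a_2\in R .
\]
Then $\dim_N\Tor_p^R(N,M)=0$ for every $R$-module $M$ and every $p\geq1$.
\end{thm}

\begin{proof}
We first claim that in the situation of Proposition \ref{drop} we always have
\begin{equation}\label{nodrop}
\Delta\leq\Dim(Yb).
\end{equation}
Apply the proposition with $k=2$. The column $a$ has defect zero by Lemma \ref{tor}, and $\Rk a\leq\Dim(Yb)$. Therefore
\[
0=2-\Rk a-\Dim\Rel a\geq\min(2,\Delta)-\Dim(Yb)-\eta .
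\]
As $\tau(\eta)$ is arbitrarily small, $\min(2,\Delta)\leq\Dim(Yb)$. Since $\Dim(Yb)\leq1$, this proves \eqref{nodrop}.

Now let $A\in M_{m\times n}(R)$ have columns $b_1,\dots,b_n$. Let $A_j$ consist of the first $j$ columns, and put $Y_0=R^m$ and $Y_j=\Rel A_j$. Every $y\in Y_{j-1}$ satisfies $y=yp$, where $p=1-l(A_{j-1})$. Moreover $l(pb_j)=l(A_j)-l(A_{j-1})$. By \eqref{nodrop},
\[
\Dim Y_{j-1}-\Dim Y_j\leq\Dim(Y_{j-1}b_j)\leq\Rk(pb_j)=\Rk A_j-\Rk A_{j-1}.
\]
Summing over $j$ gives $m-\Dim\Rel A\leq\Rk A$, that is, $\Def A=0$.

The theorem thus holds for $p=1$ and finitely presented $M$. The general case follows by direct limits and dimension shifting, as in the proof of \cite[Theorem 6.37]{Lu02}.
\end{proof}

\section{From non-amenability to cyclic modules}\label{sec:value}

\subsection{Bartholdi's embedding}
From now on $N=L\Gamma$, except in Section \ref{sec:actions}. We use the following result.

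\begin{thm}[{\cite{Ba19}; see also \cite[Theorem A]{KL}}]\label{bartholdi}
If $\Gamma$ is non-amenable, then for some $n\geq1$ there is an injective $\QQ\Gamma$-module map $(\QQ\Gamma)^{n+1}\to(\QQ\Gamma)^n$.
\end{thm}

Fix such an $n$. An embedding $R^m\to R^n$ yields embeddings $R^{m+1}\to R^{n+1}\to R^n$. Hence, after clearing denominators,
\begin{equation}\label{tall}
\text{for every $m\geq1$ there is $A\in M_{m\times n}(\ZZ\Gamma)$ with $\Rel A=0$.}
\end{equation}
It is essential below that $n$ does not depend on $m$.

\begin{cor}\label{two-group}
A group $\Gamma$ is amenable if and only if $\Def a=0$ for all $a\in M_{2\times1}(\ZZ\Gamma)$. More precisely, if $\Gamma$ is non-amenable, then for all $k\geq2$ and $\eps>0$ there is a left ideal $I\subseteq\CC\Gamma$, generated by $k$ elements of $\ZZ\Gamma$, with
\[
\dim_{L\Gamma}\Tor_1^{\CC\Gamma}(L\Gamma,\CC\Gamma/I)>\frac{k-1}{n}-\eps .
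\]
\end{cor}

\begin{proof}
For amenable groups all defects vanish by \cite[Theorem 5.1]{Lu98}. Let $\Gamma$ be non-amenable, and take $A$ as in \eqref{tall} with $m=nk$. Let $Y_j\subseteq(\ZZ\Gamma)^m$ be the relation module of the first $j$ columns of $A$. The positive central elements $\Delta_j=\Dim Y_{j-1}-\Dim Y_j$ add up to $nk$. Hence the spectral projections $1_{[k,\infty)}(\Delta_j)$ have join $1$, and one of them, say $z$, has trace at least $1/n$.

Proposition \ref{drop}, applied at the corresponding step, gives $a\in M_{k\times1}(\ZZ\Gamma)$ with $\tau(z\Dim\Rel a)<\eps$. Since $\Def a\geq0$ and $\Rk a\leq1$, we obtain
\[
\tau(\Def a)\geq\tau(z\Def a)>(k-1)\tau(z)-\eps .
\]
The claim now follows from Lemma \ref{tor}.
\end{proof}

\subsection{Almost free ideals}
The factor $1/n$ appears because different steps of the filtration may be needed on different parts of the centre. It disappears when these parts can be separated inside the group ring. For the rest of this section we assume that
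\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{either $\Gamma$ is icc and $K$ is any subfield of $\CC$,}\\
\text{or the FC-centre of $\Gamma$ is torsion and $K=\CC$.}
\end{gathered}
\end{equation}
We denote the central support of $c\in L\Gamma$ by $z(c)$. It equals $\bigvee_{\gamma\in\Gamma}l(\gamma c)$, because this join commutes with $\Gamma$.

\begin{lem}\label{centre}
Under \eqref{H}, every finite partition of unity into central projections of $L\Gamma$ can be approximated in $1$-norm by such partitions inside $K\Gamma$. Furthermore, $z(c)\in K\Gamma$ for all $c\in K\Gamma$.
\end{lem}

\begin{proof}
If $\Gamma$ is icc, then $L\Gamma$ is a factor and there is nothing to prove. Otherwise $K=\CC$, and by Dietzmann's lemma \cite[\S14.5]{Ro} the FC-centre $\Phi$ is a directed union of finite normal subgroups $F$ of $\Gamma$. The Fourier coefficients of a central element are constant on conjugacy classes, hence supported on $\Phi$. Truncating them to the subgroups $F$ gives central elements which converge in $2$-norm to the original one. The centre is therefore generated by the directed union of its finite dimensional intersections with the algebras $\CC F$. This gives the first statement.

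For the second, write $c=\sum_tc_tt$, where $t$ runs through finitely many coset representatives of $\Phi$ and all $c_t$ lie in one $\CC F$. If $z$ is central, the terms $zc_tt$ are supported on different cosets, so $z(c)=\bigvee_tz(c_t)$. Each $z(c_t)$ is a join of projections $\gamma\, l(c_t)\gamma^{-1}$ of the finite dimensional algebra $\CC F$, and so belongs to $\CC F$.
\end{proof}

\begin{thm}\label{almost-free}
Let $\Gamma$ be non-amenable and assume \eqref{H}. Let $c\in K\Gamma$ satisfy $z(c)=1$, and let $k\geq1$ and $\eps>0$. Then there is $a\in M_{k\times1}(K\Gamma)$ with
\[
\dim\Rel a<\eps\qquad\text{and}\qquad\rk a<\rk c+\eps .
\]
\end{thm}

\begin{proof}
Write $R=K\Gamma$. As $z(c)=1$, there are $\gamma_1,\dots,\gamma_r\in\Gamma$ such that $p=\bigvee_{i=1}^r l(\gamma_ic)$ satisfies $\tau(1-p)<\eps$. The left ideal
\[
J=\{x\in R\mid x\gamma_1c=\dots=x\gamma_rc=0\}
\]
has $\Dim J\leq T(1-p)$.

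Put $h=n(r+1)$ and take $A$ as in \eqref{tall} with $m=hk$. Replace each column $b$ of $A$ by the $r+1$ columns
\[
b\gamma_1c,\ \dots,\ b\gamma_rc,\ b,
\]
in this order, and call the resulting columns $d_1,\dots,d_h$. Define $Y_0=R^m$ and $Y_i=\{y\in Y_{i-1}\mid yd_i=0\}$. Every column of $A$ occurs among the $d_i$, so $Y_h=0$. The left ideal $Y_{i-1}d_i$ is contained in $Rc$ if $d_i$ is one of the first $r$ columns of its block, and in $J$ if it is the last. In either case
\begin{equation}\label{small}
\Dim(Y_{i-1}d_i)\leq\Rk c+T(1-p).
\end{equation}

The elements $\Delta_i=\Dim Y_{i-1}-\Dim Y_i$ add up to $hk$. Hence there are central projections $z_1,\dots,z_h$ with sum $1$ such that $z_i\Delta_i\geq kz_i$. By Proposition \ref{drop} there are columns $a^{(i)}\in M_{k\times1}(R)$, with entries in $Y_{i-1}d_i$, such that
\[
\tau\bigl(z_i\Dim\Rel a^{(i)}\bigr)<\eps/2h .
\]
Use Lemma \ref{centre} to choose central projections $e_i\in R$ with sum $1$ and $\|e_i-z_i\|_1<\eps/2hk$, and put $a=\sum_ie_ia^{(i)}$. Then $e_i\Rel a\subseteq\Rel a^{(i)}$, so
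\[
\dim\Rel a\leq\sum_{i=1}^h\tau\bigl(e_i\Dim\Rel a^{(i)}\bigr)<\eps .
\]
Finally, \eqref{small} gives $\Rk a=\sum_ie_i\Rk a^{(i)}\leq\Rk c+T(1-p)$, and thus $\rk a<\rk c+\eps$.
\end{proof}

\subsection{The size of the defect}
Put
\[
\rho_K(\Gamma)=\inf\{\rk c\mid c\in K\Gamma,\ z(c)=1\},
\]
so that $\rho_\CC(\Gamma)$ is the number $\rho(\Gamma)$ from the introduction.

\begin{thm}\label{value}
Let $\Gamma$ be non-amenable and assume \eqref{H}. Then for all $k,m\geq1$,
\[
\sup_{A\in M_{k\times m}(K\Gamma)}\ \dim_{L\Gamma}\Tor_1^{\CC\Gamma}\bigl(L\Gamma,\ (\CC\Gamma)^m/(\CC\Gamma)^kA\bigr)=k-\rho_K(\Gamma).
\]
\end{thm}

\begin{proof}
By Lemma \ref{tor} we have to compute the supremum of $\tau(\Def A)$. Theorem \ref{almost-free} gives columns $a$ with $\tau(\Def a)>k-\rk c-2\eps$ whenever $z(c)=1$. Adding zero columns does not change the defect. Hence the supremum is at least $k-\rho_K(\Gamma)$.

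Conversely, let $A\in M_{k\times m}(K\Gamma)$, and list its entries as $c_1,\dots,c_{km}$. By Lemma \ref{centre} the central projections
\[
e_i=z(c_i)\prod_{j<i}\bigl(1-z(c_j)\bigr),\qquad e=\sum_ie_i
\]
lie in $K\Gamma$. The element $c=\sum_ie_ic_i+(1-e)$ has central support $1$. Since $\Rk c_i\leq\Rk A$ for every $i$, we get
\[
\rho_K(\Gamma)\leq\rk c\leq\rk A+1-\tau(e).
\]
On the other hand $(1-e)A=0$, so $\Rel A$ contains $(1-e)(K\Gamma)^k$. It follows that
\[
\tau(\Def A)\leq k\tau(e)-\rk A\leq(k-1)\tau(e)+1-\rho_K(\Gamma)\leq k-\rho_K(\Gamma).\qedhere
\]
\end{proof}

For a free group every non-zero element of the group ring has rank one \cite{Li}. The supremum is then $k-1$, and in particular a single relation never detects that $\FF_2$ is non-amenable. Torsion changes this. For amenable groups, the $\ell^2$-solutions of a convolution equation are always approximable by finitely supported ones \cite{Lu98} (see also \cite{El}). Part (ii) below is a converse which uses only one scalar equation.

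\begin{cor}\label{icc}
Let $\Gamma$ be a non-amenable icc group.
\begin{itemize}
\item[(i)] For every $k\geq1$ there is a left ideal $I$, generated by $k$ elements of $\ZZ\Gamma$, with $\dim_{L\Gamma}\Tor_1^{\CC\Gamma}(L\Gamma,\CC\Gamma/I)\geq k-1$.
\item[(ii)] If $H\leq\Gamma$ is finite and $\eps>0$, then there is $a\in\ZZ\Gamma$ such that the solutions $\xi\in\ell^2\Gamma$ of $\xi a=0$ form a space of dimension greater than $1-|H|^{-1}-\eps$, while the finitely supported solutions span a closed subspace of dimension less than $\eps$.
\end{itemize}
\end{cor}

\begin{proof}
Take $K=\QQ$ and clear denominators throughout. If $\rho_\QQ(\Gamma)<1$, then (i) follows from Theorem \ref{value}. If $\rho_\QQ(\Gamma)=1$, then every non-zero submodule of $(\QQ\Gamma)^k$ has dimension at least $1$. Theorem \ref{almost-free} with $\eps<1$ then gives a column $a$ with $\Rel a=0$, and its defect is at least $k-1$.

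For (ii), apply Theorem \ref{almost-free} with $k=1$ and $c=\sum_{h\in H}h$, which has rank $|H|^{-1}$.
\end{proof}

\begin{rem}\label{subgroup}
Let $\Lambda\leq\Gamma$ and let $A$ be a matrix over $\CC\Lambda$. Decomposing along cosets shows that the relation module of $A$ over $\CC\Gamma$ is generated by its relation module over $\CC\Lambda$. Thus $\rk A$ and $\dim\Rel A$ are the same for both groups. In particular, Corollary \ref{icc}(i) holds for every group with a non-amenable icc subgroup.
\end{rem}

\section{Free ideals}\label{sec:free}

We conclude with two situations in which the relations can be removed altogether.

\subsection{Group rings with a rank gap}
The next result needs no assumption on the centre. It applies, for instance, when the finite subgroups of $\Gamma$ have bounded order and $\Gamma$ satisfies the strong Atiyah conjecture. The proof uses the annihilator arguments familiar from Goldie's theorem.

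\begin{thm}\label{gap}
Let $\Gamma$ be non-amenable, and suppose that there is $\delta>0$ with $\rk c\geq\delta$ for all non-zero $c\in\ZZ\Gamma$. Then $\ZZ\Gamma$ contains a free left ideal of infinite rank.
\end{thm}

\begin{proof}
It suffices to find such an ideal in $R=\QQ\Gamma$. No non-zero left ideal of $R$ has square zero, since $(x^*x)^2=0$ forces $x=0$. For $E\subseteq R$ write $\ann E=\{x\in R\mid xE=0\}$.

Suppose that $\ann E\subsetneq\ann E'$, and let $p\leq p'$ be the projections $s(\ann E)$ and $s(\ann E')$. Pick $y\in\ann E'$ and $x\in E$ with $yx\neq0$. Then $yx=y(p'-p)x$, so $\tau(p'-p)\geq\delta$. Chains of left annihilators therefore have bounded length.

We now choose non-zero elements $c_1,c_2,\dots$ and put $B_i=Rc_iR$. As long as the two-sided ideal $\ann(B_1+\dots+B_{i-1})$ is non-zero, let $c_i$ be a non-zero element of it whose left annihilator is maximal among such elements. Then
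\begin{equation}\label{max}
\ann(c_iu)=\ann(c_i)\qquad\text{whenever $u\in R$ and $c_iu\neq0$.}
\end{equation}
Since $B_i^2\neq0$, the ideals $\ann(B_1+\dots+B_i)$ decrease strictly. So the process stops, with $\ann(B_1+\dots+B_r)=0$. For $i<j$ we have $B_jB_i=0$, hence also $B_iB_j=0$, as the latter ideal has square zero. For the same reason the sum of the $B_i$ is direct.

The elements $\gamma c_i$, with $\gamma\in\Gamma$ and $i\leq r$, have trivial common left annihilator. By the chain condition, finitely many of them already do. Right multiplication by these gives an embedding
\begin{equation}\label{into}
R\hookrightarrow\bigoplus_{i=1}^r(Rc_i)^d\qquad\text{for some }d\geq1.
\end{equation}

Fix $i$. Since $B_i$ is a two-sided ideal, the map in Theorem \ref{bartholdi} restricts to an embedding $B_i^{n+1}\to B_i^n$. Uniform dimension is additive and monotone \cite[\S6]{Lam}, so that of $B_i$ must be infinite. Thus $B_i$ contains an infinite direct sum of non-zero left ideals. If $I$ is one of them, then $c_iI\neq0$, for otherwise $I^2\subseteq B_iI=0$. Choosing $u\in I$ with $c_iu\neq0$, we see from \eqref{max} that $Rc_iu\subseteq I$ is isomorphic to $Rc_i$. Hence $B_i$ contains an infinite direct sum of copies of $Rc_i$. Together with \eqref{into}, this embeds an infinite direct sum of copies of $R$ into $\bigoplus_iB_i\subseteq R$.
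\end{proof}

\subsection{Groupoid rings}\label{sec:actions}
In the setting of \cite{KP} the coefficients may vary along the orbits. The classical link between matchings and generic determinants then gives free ideals directly, for every free action.

\begin{thm}\label{actions}
Let a non-amenable group $\Gamma$ act essentially freely and measure preservingly on a standard probability space $(X,\mu)$, with translation groupoid $\G$. Let $R$ be the groupoid ring $\CC\G$ or the algebraic crossed product $L^\infty(X)\rtimes\Gamma$. For every $k\geq1$ there is a free left ideal $I\subseteq R$ of rank $k$, and
\[
\dim_{L\G}\Tor_1^R(L\G,R/I)\geq k-1 .
\]
\end{thm}

\begin{proof}
We may assume that the action is free everywhere. We view elements of $\CC\G$ as bounded Borel kernels on the orbit relation, with boundedly many non-zero entries in each row and column, multiplied as matrices.

By F\o lner's criterion there is a finite set $S\subseteq\Gamma$ with $|SF|\geq k|F|$ for all finite $F\subseteq\Gamma$. The same then holds for finite subsets of orbits. There is a perfect subset of $[0,1]$ which is algebraically independent over $\QQ$ \cite{My}. Let $\varphi$ be a Borel injection of $X\times\{1,\dots,k\}\times S$ into this set. Define $a_1,\dots,a_k\in L^\infty(X)\rtimes\Gamma$ by
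\[
a_i(w,sw)=\varphi(w,i,s)\qquad(w\in X,\ s\in S),
\]
all other entries being zero.

Let $F$ be a finite subset of an orbit, and consider the matrix $(a_i(w,x))$ with rows indexed by $(w,i)\in F\times\{1,\dots,k\}$ and columns by $x\in SF$. If a set of rows involves exactly the points of $F'\subseteq F$, then it has at most $k|F'|$ members and has non-zero entries in $|SF'|\geq k|F'|$ columns. By Hall's theorem, the rows can be matched with distinct columns along non-zero entries. The corresponding minor is a non-zero integral polynomial in algebraically independent numbers. Hence the rows are linearly independent.

Now suppose that $\sum_if_ia_i=0$ with $f_i\in\CC\G$. For almost every $y\in X$, apply the preceding paragraph to a finite set $F$ supporting all the rows $f_i(y,\cdot)$. It follows that these rows vanish, so $f_1=\dots=f_k=0$. The $a_i$ therefore form a basis of a free left ideal, and Lemma \ref{tor} gives the estimate.
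\end{proof}

\begin{rem}\label{open}
Two questions remain open. First, the conjecture from the introduction is not decided. By Theorem \ref{gap}, every non-amenable subgroup of a counterexample has non-zero integral group ring elements of arbitrarily small rank. In that situation the relation modules in Theorem \ref{almost-free} are small, but we cannot show that they vanish. Secondly, suppose that every non-amenable subgroup of $\Gamma$ has an element of infinite order in its FC-centre, and that Theorem \ref{gap} applies to none of them. Then our lower bound for cyclic modules is that of Corollary \ref{two-group}, and we do not know whether the factor $1/n$ can be removed.
\end{rem}

\end{document}
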